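\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\HH}{\mathbb H}
\newcommand{\TT}{\mathbb T}
\newcommand{\cV}{\mathcal V}

\begin{document}
\title{\bf Hot spots for reflecting Brownian motion killed on a boundary arc}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\it Split the boundary of a planar convex domain into two arcs which meet at angles at most $\pi/2$. We show that the survival probability of Brownian motion, reflected on one arc and killed on the other, has no interior critical point at any time. This removes the hypothesis of Ba\~nuelos, Pang and Pascu that one arc is circular, and the constant $\pi/2$ is best possible. For ground states we also give a criterion which needs neither convexity nor an angle condition: in a simply connected Lipschitz domain, of the two mixed Dirichlet--Neumann problems determined by the arcs, the one with the lower eigenvalue has a ground state without interior critical points.}
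\end{abstract}

\section{Introduction}

Rauch's ``hot spots'' conjecture predicts that the first nonconstant Neumann eigenfunction of a bounded domain takes its extreme values only on the boundary. It was verified for several classes of planar domains in \cite{BB,JN,Pa,AB,JM}. It fails for some planar domains with holes \cite{BW} and for some convex sets in high dimension \cite{dDP}. A recent preprint of OpenAI \cite{OAI} proves it for smooth simply connected planar domains, and this has been extended to Lipschitz domains in \cite{Li,Ban}. We study the companion problem in which part of the boundary is absorbing.

Throughout, $D$ is a bounded simply connected planar Lipschitz domain, and $\partial D$ is the union of two closed nondegenerate arcs $\gamma_1,\gamma_2$ which share only their endpoints. Let $\tau_D$ be the lifetime of reflecting Brownian motion in $D$ killed on $\gamma_2$, and set
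\[
u(z,t)=P^z\{\tau_D>t\}.
\]
Let $\mu$ be the lowest eigenvalue of $-\Delta$ with Neumann conditions on $\gamma_1$ and Dirichlet conditions on $\gamma_2$, and let $\psi>0$ be the normalized eigenfunction. Interchanging the two boundary conditions gives $\mu^*$ and $\psi^*$. The functions $u(\cdot,t)$, $t>0$, and $\psi$ are continuous on $\overline D$, smooth and positive in $D$, and zero on $\gamma_2$. So if either has no critical point in $D$, its maximum is attained on $\gamma_1$ and nowhere else.

Pascu \cite{Pa} and Ba\~nuelos and Pang \cite{BP} located the maximum on $\gamma_1$ when $\gamma_2$ is a segment and $D$ is half of a symmetric convex domain. Ba\~nuelos, Pang and Pascu \cite{BPP} did so for $u$ and $\psi$ when $D$ is convex, the arcs meet at angles at most $\pi/2$, and one of them is an arc of a circle. The later work that we know concerns $\psi$ and other elliptic problems. It covers triangles and certain graph domains \cite{H1,LY}, convex domains with a small Dirichlet set \cite{H2}, and convex curvilinear sectors \cite{BF}. Aldeghi and Rohleder \cite{AR} treat domains whose normals lie in prescribed quadrants. All of these address the following problem from \cite{BP,BPP}.

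\medskip
\noindent\textbf{Question.} \textit{For which pairs of arcs is the maximum of $\psi$ confined to the boundary?}
\medskip

Our first result shows that no circle is needed. We call a boundary arc \emph{convex} if $D$ is locally convex at its interior points, and \emph{concave} if the complement of $D$ is. A segment is both.

\begin{thm}\label{main}
Suppose that one of the following holds.
\begin{itemize}
\item[(a)] $D$ is convex, and both interior angles between $\gamma_1$ and $\gamma_2$ are at most $\pi/2$.
\item[(b)] $\gamma_1$ is convex and $\gamma_2$ is concave, the angles being arbitrary.
\end{itemize}
Then for every $t>0$ the function $u(\cdot,t)$ has no critical point in $D$. In particular it attains its maximum only on $\gamma_1$.
\end{thm}

\begin{corollary}\label{cor}
Under (a) or (b), $\psi$ has no critical point in $D$ and attains its maximum only on $\gamma_1$.
\end{corollary}

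The constant $\pi/2$ in (a) cannot be increased.

\begin{proposition}\label{sharp}
Let $\alpha_1,\alpha_2\in(0,\pi)$ with $\alpha_1+\alpha_2>\pi$, and let $t>0$. There is a convex $D$, with angles $\alpha_1,\alpha_2$ between the arcs, in which $u(\cdot,t)$ and $\psi$ attain their maxima only at interior points.
\end{proposition}

For the ground state there is a sufficient condition with no geometric hypothesis.

\begin{thm}\label{ground}
If $\mu\le\mu^*$, then $\psi$ has no critical point in $D$. Hence, for every $D$ and every choice of the two arcs, at least one of $\psi,\psi^*$ has no critical point in $D$.
\end{thm}

\begin{corollary}\label{examples}
The function $\psi$ has no critical point in $D$ in each of the following cases:
\begin{itemize}
\item[(i)] $\gamma_2$ is a segment and $\gamma_1$ is arbitrary;
\item[(ii)] some isometry of $D$ maps $\gamma_2$ into $\gamma_1$;
\item[(iii)] the diameter of $\gamma_2$ is less than a constant depending only on $D$.
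\end{itemize}
\end{corollary}

Case (i) removes convexity from the eigenfunction results of \cite{Pa,BP}. Case (iii) removes it from the result of \cite{H2} for small boundary arcs. The hypotheses of \cite{AR} imply $\mu<\mu^*$ \cite[Theorem 1.2]{AR}, so Theorem \ref{ground} also contains the hot spots conclusion of that paper.

The proof of Theorem \ref{main} uses Pascu's scaling coupling \cite{Pa}, written in half-plane coordinates. The new point is the choice of conformal map. In case (a) we do not reflect $D$ across $\gamma_2$. We prolong $\gamma_1$ by its tangent rays and follow the hyperbolic geodesics which come from infinity in the resulting convex domain.

For Theorem \ref{ground} we combine the variational principle of \cite{AR} with the reciprocal kernel and boundary multiplier method of \cite{OAI}. Lemma \ref{kernel} and the idea of Proposition \ref{mult} are due to \cite{OAI}. Using fields of small energy on smooth approximating domains is close in spirit to \cite{Li}. Two features of the mixed problem need further argument: $\nabla\psi$ is singular where the arcs meet, and when $\mu=\mu^*$ a second minimizing field appears.

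\section{Preliminary Results}

Let $\HH=\{\zeta=\xi+i\eta:\eta>0\}$, let $U$ be the unit disk and $\TT=\partial U$. Write $H_j$ for the space of functions in $H^1(D)$ which vanish on $\gamma_j$. Theorem \ref{main} and Corollary \ref{cor} need only our first proposition.

\begin{proposition}\label{mono}
Let $S\subset\HH$ be a domain which contains, with each of its points, the open vertical segment joining that point to the real axis. Let $I$ be the projection of $S$ on the real axis. Let $f:S\to D$ be a conformal map which extends to a homeomorphism of $S\cup I$ onto $\overline D\setminus\gamma_2$, and suppose that $|f'|$ is nonincreasing in $\eta$. Then
\[
\partial_\eta\,u(f(\zeta),t)<0\quad\text{and}\quad \partial_\eta\,\psi(f(\zeta))<0,\qquad \zeta\in S,\ t>0.
\]
\end{proposition}

\begin{proof}
Let $X^1,X^2$ be independent linear Brownian motions started at $0$. Then
\[
B^\zeta_s=\xi+X^1_s+i\Big(X^2_s+\max\big\{\eta,\sup_{r\le s}(-X^2_r)\big\}\Big)
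\]
is reflecting Brownian motion in $\HH$ started at $\zeta$. Let $\sigma_\zeta$ be its exit time from $S\cup I$, and put $T_\zeta=\int_0^{\sigma_\zeta}|f'(B^\zeta_s)|^2ds$. By conformal invariance of the Dirichlet integral and the time change theorem \cite[Section 6.2]{FOT}, $u(f(\zeta),t)=P\{T_\zeta>t\}$ for almost every $\zeta$.

If $\zeta_1$ lies vertically below $\zeta_2$, then $B^{\zeta_1}_s$ lies vertically below $B^{\zeta_2}_s$, or coincides with it, for all $s$. The hypotheses give $\sigma_{\zeta_1}\ge\sigma_{\zeta_2}$ and $T_{\zeta_1}\ge T_{\zeta_2}$. By continuity, $v(\zeta,t)=u(f(\zeta),t)$ is nonincreasing in $\eta$.

Put $\rho=|f'|^2$ and $w=-v_\eta\ge0$. We have $\rho v_t=\frac12\Delta v$, $v_t\le0$ and $\rho_\eta\le0$. Therefore
\[
\rho w_t-\tfrac12\Delta w=\rho_\eta v_t\ge0 .
\]
If $w(\cdot,t)$ vanished at one point, it would vanish on $S$ by the strong maximum principle. Then $v(\cdot,t)$ would be constant on vertical segments. But $f(\zeta)$ approaches $\gamma_2$ as $\zeta$ moves to the top of a maximal vertical segment of $S$, so $v(\cdot,t)\equiv0$, which is false.

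As $t\to\infty$, $e^{\mu t/2}u(\cdot,t)$ converges in $L^2$ to a positive multiple of $\psi$. Hence $w=-\partial_\eta(\psi\circ f)\ge0$. Since $-\Delta w=\mu\rho w-\mu\rho_\eta\,\psi\circ f\ge0$, the same argument gives $w>0$.
\end{proof}

We turn to the tools for Theorem \ref{ground}. Put $\nabla^\perp=(-\partial_y,\partial_x)$ and $\curl Z=\partial_xZ_2-\partial_yZ_1$. For a vector field with $Z,\dv Z,\curl Z\in L^2(D)$ and for $\chi\in H^1(D)$, define the weak normal and tangential traces
\[
\mathbf n(Z,\chi)=\int_D(Z\cdot\nabla\chi+\chi\dv Z),\qquad
\mathbf t(Z,\chi)=\int_D(Z\cdot\nabla^\perp\chi+\chi\curl Z).
\]
They depend only on the values of $Z$ near $\partial D$. For Lipschitz $\beta$ we have $\mathbf n(\beta Z,\chi)=\mathbf n(Z,\beta\chi)$, and likewise for $\mathbf t$. Let $\cV$ be the space of such fields for which $\mathbf n(Z,\cdot)=0$ on $H_2$ and $\mathbf t(Z,\cdot)=0$ on $H_1$. These fields are tangent to $\gamma_1$ and normal to $\gamma_2$, and $\cV$ is stable under multiplication by Lipschitz functions. Set
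\[
\|Z\|_{\cV}^2=\int_D\big((\dv Z)^2+(\curl Z)^2+|Z|^2\big),\qquad
E(Z)=\int_D\big((\dv Z)^2+(\curl Z)^2-\mu|Z|^2\big).
\]
Let $(\mu_k,\psi_k)$ and $(\mu_k^*,\psi_k^*)$, $k\ge1$, be the normalized eigenpairs of the two mixed problems. Write $Y=\nabla\psi$ and $Y^*=\nabla^\perp\psi^*$.

\begin{lemma}[cf.\ \cite{AR}]\label{hodge}
The fields $\mu_k^{-1/2}\nabla\psi_k$ and $(\mu_k^*)^{-1/2}\nabla^\perp\psi_k^*$ lie in $\cV$ and form an orthonormal basis of $L^2(D;\mathbb R^2)$. If $Z\in\cV$ has coefficients $a_k,a_k^*$ in this basis, then
\begin{equation}\label{expand}
\int_D\big((\dv Z)^2+(\curl Z)^2\big)=\sum_k\big(\mu_ka_k^2+\mu_k^*(a_k^*)^2\big).
\end{equation}
In particular, if $\mu\le\mu^*$, then $Z=cY+c^*Y^*+R$ with constants $c,c^*$ and
\begin{equation}\label{gap}
E(Z)\ge\frac{\Lambda-\mu}{\Lambda+1}\,\|R\|_\cV^2,\qquad\text{where }\Lambda=\min(\mu_2,\mu_2^*)>\mu .
\end{equation}
\end{lemma}

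\begin{proof}
We claim that $L^2=\nabla H_2\oplus\nabla^\perp H_1$. This statement about one-forms is conformally invariant, so we may take $D=U$. The two closed subspaces are orthogonal, as one sees by integrating by parts for smooth functions vanishing near the respective arcs. A field orthogonal to $\nabla^\perp H_1$ is curl free, so it equals $\nabla v$ with $v\in H^1$, and the tangential derivative of $v$ vanishes on $\gamma_2$. As $\gamma_2$ is connected, $v$ differs by a constant from an element of $H_2$. This proves the claim, and the first assertion follows.

For $Z\in\cV$ we have $\int\psi_k\dv Z=-\mu_k^{1/2}a_k$ and $\int\psi_k^*\curl Z=-(\mu_k^*)^{1/2}a_k^*$. Parseval's identity gives \eqref{expand}. Inequality \eqref{gap} follows because both lowest eigenvalues are simple.
\end{proof}

Let $G$ and $P$ be the Green function and Poisson kernel of $-\Delta$ in $U$. Call $W\ge0$ \emph{subcritical} if $\int Wv^2\le\theta\int|\nabla v|^2$ on $H^1_0(U)$ for some $\theta<1$. Then $-\Delta-W$ has the Green function $G_W=G+GWG+\cdots$.

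For subcritical $W\in C^\infty(\overline U)$, let $K(z,s)=\lim_{r\to1}G_W(z,rs)/(1-r)$ be the corresponding Poisson kernel. For distinct $s,t\in\TT$ let
\[
N(s,t)=\lim_{r\to1}\frac{G_W(rs,rt)}{(1-r)^2}=N_0(s,t)+N_1(s,t),
\]
where
\[
N_0(s,t)=\frac1{\pi|s-t|^2},\qquad N_1(s,t)=\int_UP(z,s)W(z)K(z,t)\,dz .
\]
The kernel $N_1$ is symmetric, nonnegative and integrable on $\TT^2$. Define
\[
d_W(s,t)=\frac{K(0,s)K(0,t)}{N(s,t)},\qquad d_W(s,s)=0 .
\]
A symmetric kernel $d$ is of \emph{negative type} if $\sum c_ic_jd(s_i,s_j)\le0$ whenever $\sum c_i=0$. By Schoenberg's theorems \cite{Sch}, $e^{-\lambda d}$ is then positive semidefinite for $\lambda>0$. If moreover $d$ vanishes on the diagonal, then $d(s,t)=\|b(s)-b(t)\|^2$ for a map $b$ into a Hilbert space.

\begin{lemma}[\cite{OAI}]\label{kernel}
The kernel $d_W$ is of negative type.
\end{lemma}

\begin{proof}
For completeness we give a short version of the argument of \cite{OAI}. Call a symmetric kernel $A$ with values in $(0,\infty)$ \emph{good} if every matrix $(1/A(x_i,x_j))$ has at most one positive eigenvalue.

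Let $\mathcal C(x,y)$ be the hyperbolic cosine of the hyperbolic distance in $U$, so that $G=\frac1{2\pi}\artanh(1/\mathcal C)$. In the hyperboloid model $\mathcal C=X_0X_0'-X\cdot X'$ with $|X|<X_0$. Thus $\mathcal C$ has at most one positive eigenvalue, and $1/\mathcal C$ is positive semidefinite by the geometric series. The sequence $1/(2k+1)$ is logarithmically convex, so Kaluza's theorem \cite{Ka} gives
\[
\frac1{\artanh x}=\frac1x-\sum_{k\ge1}a_kx^{2k-1},\qquad a_k\ge0,\quad 0<x<1 .
\]
By the Schur product theorem, the bounded continuous kernels $A_\varepsilon=\frac1{2\pi}\artanh\big(1/((1+\varepsilon)\mathcal C)\big)$ are good. They increase to $G$ as $\varepsilon\downarrow0$.

Let $A$ be good and fix $z$. The kernel
\begin{equation}\label{M}
M(x,y)=A(x,z)A(z,y)/A(x,y)
\end{equation}
has at most one positive eigenvalue, and $M(z,\cdot)$ is a positive constant. A vector with sum zero is therefore $M$-orthogonal to the positive vector $\delta_z$, so $M$ is of negative type. For $c>0$ the same is true of
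\[
\frac{M}{1+cM}=\frac1c\int_0^\infty(1-e^{-\lambda cM})e^{-\lambda}\,d\lambda .
\]
This kernel has at most one positive eigenvalue, which says exactly that $A+cA(\cdot,z)A(z,\cdot)$ is good.

Now let $m$ be a finitely supported positive measure for which $A^m=A+AmA+\cdots$ converges. Adding the atoms one at a time obtains $A^m$ from $A$ by updates of the form just considered. So $A^m$ is good.

Next take $m=W\mathbf 1_{\{|z|\le a\}}dz$ with $a<1$. The kernel $A_\varepsilon\le G$ has norm less than $1$ on $L^2(m)$. Since it is bounded, some iterate is a strict contraction in the supremum norm. This remains true for all sufficiently fine Riemann sums for $m$. The corresponding series therefore converge to $A_\varepsilon^m$, which is thus good.

As $\varepsilon\downarrow0$ and $a\uparrow1$, these kernels increase to $G_W$, which is infinite on the diagonal. By \eqref{M} with $z=0$, the kernel $G_W(x,0)G_W(0,y)/G_W(x,y)$ is of negative type on $U\setminus\{0\}$. Put $x=rs$, $y=rt$ and let $r\to1$.
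\end{proof}

\begin{lemma}\label{bounds}
Let $V\in L^q(U)$, $q>1$, be subcritical. There are $\varepsilon,L>0$ such that every nonnegative $W\in C^\infty(\overline U)$ with $\|W-V\|_q<\varepsilon$ is subcritical and satisfies
\[
L^{-2}|s-t|^2\le d_W(s,t)\le L^2|s-t|^2 .
\]
\end{lemma}

\begin{proof}
By Sobolev's inequality such $W$ are subcritical with a common $\theta$, if $\varepsilon$ is small. So the operators $G_W$ are uniformly bounded on $L^2(U)$. The 3G inequality \cite[Chapter 6]{CZ} states that
\[
\frac{G(x,z)G(z,y)}{G(x,y)}\le C\Big(1+\log^+\frac1{|x-z|}+\log^+\frac1{|z-y|}\Big).
\]
It gives $GhG\le C_q\|h\|_q\,G$ for $h\ge0$.

Write $W=W_1+W_2$ with $W_1=\min(W,k)\mathbf 1_{\{|z|\le a\}}$. Choose $k$, $a<1$ and $\varepsilon$, depending only on $V$, so that $C_q\|W_2\|_q\le1/2$. Then $G'=G_{W_2}\le2G$, and
\[
G_W=G'+G'W_1G'+G'W_1G_WW_1G' .
\]
The first two terms are at most $CG$. Since $\|W_1G(x,\cdot)\|_2\le C(1-|x|)$, the third is at most $C(1-|x|)(1-|y|)\le C'G(x,y)$. Thus $G\le G_W\le CG$. Hence $1\le2\pi K(0,s)\le C$ and $N_0\le N\le CN_0$, which proves the lemma.
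\end{proof}

We extend a Lipschitz function $\beta$ on $\TT$ to $\overline U$ as $\kappa(|\zeta|)\beta(\zeta/|\zeta|)$. Here $\kappa$ is a fixed smooth function which vanishes near $0$ and equals $1$ on $[1/2,1]$. Given a conformal map of $U$ onto $D$, we also regard $\beta$ as a function on $D$.

\begin{proposition}\label{mult}
Let $D=F(U)$, with $F$ conformal in a neighborhood of $\overline U$, and assume $\mu\le\mu^*$. Let $1/2<r<1$, $\Omega=F(rU)$ and $W(\zeta)=\mu r^2|F'(r\zeta)|^2$. Suppose that $d_W(s,t)\le L^2|s-t|^2$. For $s_0,s_1\in\TT$ put $\beta=d_W(\cdot,s_1)-d_W(\cdot,s_0)$. Then there is $Z\in\cV$ with $Z=\beta Y$ on $D\setminus\Omega$ and
\begin{equation}\label{small}
E(Z)\le16L^2\Big(\frac12|Y(F(0))|^2+\frac{4L^2}{\min_{\overline U}|F'|^2}\int_{D\setminus\Omega}|Y|^2\Big).
\end{equation}
\end{proposition}

\begin{proof}
The potential $W$ is subcritical, because $\mu$ is less than the first Dirichlet eigenvalue of $\Omega$. Let $h$ be any Lipschitz function on $\TT$. Define $Z_h$ to be $hY$ on $D\setminus\Omega$, and in $\Omega$ to be the solution of $\Delta Z+\mu Z=0$ with boundary values $hY$. Then $Z_h-hY\in H^1_0(\Omega;\mathbb R^2)$, so $Z_h\in\cV$. With $g(s)=Y(F(rs))$, we claim that
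\begin{equation}\label{ident}
E(Z_h)=\int_{D\setminus\Omega}|\nabla h|^2|Y|^2+\frac12\iint N(s,t)(h(s)-h(t))^2\,g(s)\cdot g(t)\,ds\,dt .
\end{equation}

Indeed, $\dv(hY)=\nabla h\cdot Y-\mu h\psi$ and $\curl(hY)=\nabla^\perp h\cdot Y$. Testing the equation for $\psi$ with $h^2\psi$ gives $E(hY)=\int_D|\nabla h|^2|Y|^2$. Let $J(A,A')=\int_\Omega(\nabla A:\nabla A'-\mu A\cdot A')$. We have $(\dv A)^2+(\curl A)^2-|\nabla A|^2=2\det\nabla A$, and the integral of this over $\Omega$ depends only on the boundary values of $A$. Hence
\[
E(Z_h)-E(hY)=J(Z_h,Z_h)-J(hY,hY).
\]
The product rule gives $J(hY,hY)=\int_\Omega|\nabla h|^2|Y|^2+J(Y,h^2Y)$. Since $\Delta Y+\mu Y=0$, we also have $J(Y,h^2Y)=J(Y,Z_{h^2})$. Thus
\[
E(Z_h)=\int_{D\setminus\Omega}|\nabla h|^2|Y|^2+J(Z_h,Z_h)-J(Y,Z_{h^2}).
\]

Now let $A,A'$ solve $\Delta A+\mu A=0$ in $\Omega$. Pull them back to $U$ by $\zeta\mapsto F(r\zeta)$, and let $a,a'$ be their boundary values. In $J(A,A')$ we may replace $A$ by the harmonic extension of $a$. Douglas' formula for the Dirichlet integral then gives
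\[
J(A,A')=\frac12\iint N_0\,(a(s)-a(t))\cdot(a'(s)-a'(t))-\iint N_1\,a(s)\cdot a'(t).
\]
Apply this to $(a,a')=(hg,hg)$ and $(g,h^2g)$, subtract, and use the symmetry of $N_1$. This proves \eqref{ident}.

By Lemma \ref{kernel} there is $b=(b_j):\TT\to\ell^2$ with $\|b(s)-b(t)\|^2=d_W(s,t)$. It is $L$-Lipschitz, so $\sum_j|b_j'|^2\le L^2$ almost everywhere. Sum \eqref{ident} over $h=b_j$. The double integrals add up to
\[
\frac12\iint K(0,s)K(0,t)\,g(s)\cdot g(t)\,ds\,dt=\frac12|Y(F(0))|^2 ,
\]
the interchange being justified by the boundedness of $Nd_W$. Hence $\sum_jE(Z_{b_j})$ is at most the expression in parentheses in \eqref{small}. Each term is nonnegative by \eqref{gap}.

After a rigid motion of $\ell^2$ we may assume that $b(s_0)=-b(s_1)$ lies on the first coordinate axis. Then $\beta=4b_1(s_0)\,b_1$ with $|b_1(s_0)|\le L$, and $Z=Z_\beta$ satisfies \eqref{small}.
\end{proof}

\section{Proof of Theorem \ref{main}, Corollary \ref{cor} and Proposition \ref{sharp}}

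For the theorem and the corollary it suffices to construct a map $f$ as in Proposition \ref{mono}. By the Cauchy--Riemann equations, $|f'|$ is nonincreasing in $\eta$ precisely when
\begin{equation}\label{turn}
\partial_\xi\arg f'\ge0 .
\end{equation}

\noindent\textit{Case (a).}
Let $\mathcal N_j$ be the set of outer unit normals to supporting lines of $D$ at interior points of $\gamma_j$. As we go around $\partial D$ the normal turns monotonically through $2\pi$, and at each endpoint of the arcs it jumps by at least $\pi/2$. Hence
\begin{equation}\label{normals}
n\cdot e\le0\qquad(n\in\mathcal N_1,\ e\in\mathcal N_2).
\end{equation}
Let $\Omega_j$ be the interior of the intersection of the supporting half-planes at interior points of $\gamma_j$. Then $D=\Omega_1\cap\Omega_2$. By \eqref{normals},
\begin{equation}\label{recess}
\Omega_1+se\subset\Omega_1\qquad(s>0,\ e\in\mathcal N_2).
\end{equation}
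Thus $\Omega_1$ is an unbounded convex domain. Its boundary consists of $\gamma_1$ and the two tangent rays prolonging it, and these rays meet $\overline D$ only at their initial points. Let $f:\HH\to\Omega_1$ be conformal with $f(\infty)=\infty$. It extends to a homeomorphism of the closures in the Riemann sphere.

A conformal map of a disk onto a convex domain sends smaller concentric disks to convex sets \cite[Section 2.5]{Du}. By M\"obius invariance, $f$ sends every disk with closure in $\HH$ to a convex set. The half-plane $\{\eta>a\}$ is an increasing union of such disks, so its image is convex. This gives \eqref{turn}.

Fix $e\in\mathcal N_2$, regarded as a complex number. By \eqref{recess}, $T_s=f^{-1}(f+se)$ is a holomorphic self-map of $\HH$ for $s>0$. Its iterates $f^{-1}(f+kse)$ tend to $\infty$. Wolff's theorem \cite[Chapter 5]{Sh} says that such a map sends each half-plane $\{\eta>a\}$ into itself, so $\Im T_s(\zeta)\ge\Im\zeta$. Differentiating at $s=0$ gives $\Im(e/f')\ge0$, and therefore
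\[
\partial_\eta(f\cdot e)=\Re(if'\bar e)=|f'|^2\,\Im(e/f')\ge0 .
\]

Now $\Omega_2$ is the interior of an intersection of half-planes $\{z\cdot e\le c\}$ with $e\in\mathcal N_2$. It follows that $S=f^{-1}(D)=f^{-1}(\Omega_2)$ is stable under vertical motion toward the real axis. Its projection $I$ is open and is mapped into $\overline D\cap\partial\Omega_1=\gamma_1$. The image contains every interior point of $\gamma_1$, since $D$ and $\Omega_1$ coincide near such a point. So $f(S\cup I)=\overline D\setminus\gamma_2$, and Proposition \ref{mono} applies.

\medskip
\noindent\textit{Case (b).}
Let $\Phi:\HH\to D$ be conformal and take the positive half-axis to $\gamma_1$ and the negative half-axis to $\gamma_2$. Put $S=\{0<\eta<\pi\}$ and $f(\zeta)=\Phi(e^\zeta)$. Then \eqref{turn} reads $\Im(w\Phi''(w)/\Phi'(w))\ge0$ on $\HH$.

If $D$ is a polygon, the Schwarz--Christoffel formula gives $\Phi'(w)=C\prod(w-x_k)^{-\theta_k}$, where $\pi\theta_k$ is the exterior angle at $\Phi(x_k)$. By hypothesis $\theta_kx_k\ge0$ for all $k$. Hence
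\[
\Im\frac{w\Phi''(w)}{\Phi'(w)}=\sum_k\frac{\theta_kx_k\,\Im w}{|w-x_k|^2}\ge0 .
\]
In general, inscribe polygons in $\partial D$ with mesh tending to zero, having the endpoints of the arcs and $\Phi(1)$ among their vertices. These polygons eventually satisfy (b). Their conformal maps, normalized to agree with $\Phi$ at $0,1,\infty$, converge to $\Phi$ by Rad\'o's theorem \cite[Chapter 2]{Po}. The inequality passes to the limit. This proves Theorem \ref{main} and Corollary \ref{cor}.\qed

\begin{proof}[Proof of Proposition \ref{sharp}]
For $0\le\varepsilon\le1$ let
\[
D_\varepsilon=\{x+iy:\ 0<y<1,\ -\varepsilon+y\cot\alpha_1<x<\varepsilon-y\cot\alpha_2\}.
\]
Since $\cot\alpha_1+\cot\alpha_2<0$, $D_0$ is a nonempty triangle contained in every $D_\varepsilon$. For $\varepsilon>0$ take $\gamma_1=[-\varepsilon,\varepsilon]$. The angles between the arcs are then $\alpha_1$ and $\alpha_2$.

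Choose $R$, independent of $\varepsilon$, with $|z+i\varepsilon|\le R$ on $D_\varepsilon$, and set
\[
h(z)=\frac{y(1-y)}2+\varepsilon\log\frac R{|z+i\varepsilon|}.
\]
Then $h\ge0$ and $-\Delta h=1$. On $\gamma_1$ its outer normal derivative is $-\frac12+\varepsilon^2/(x^2+\varepsilon^2)\ge0$. The comparison principle gives $E^z\tau_{D_\varepsilon}\le2h(z)$ and $\psi\le\mu\|\psi\|_\infty h$. On $\gamma_1$, therefore,
\[
u(\cdot,t)\le\frac{2\varepsilon}t\log\frac R\varepsilon,\qquad \psi\le\mu\|\psi\|_\infty\,\varepsilon\log\frac R\varepsilon .
\]
On the other hand, $\mu$ is at most the first Dirichlet eigenvalue of $D_0$. At a fixed point of $D_0$, $u(\cdot,t)$ is at least the probability of staying in $D_0$ until time $t$. So for small $\varepsilon$ neither maximum is attained on the boundary.
\end{proof}

\section{Proof of Theorem \ref{ground} and Corollary \ref{examples}}

Suppose that $\mu\le\mu^*$ and that $\nabla\psi(p)=0$ for some $p\in D$. Let $F:U\to D$ be conformal with $F(0)=p$, and put $\Gamma_j=F^{-1}(\gamma_j)$. Since $D$ is Lipschitz, $|F'|^2\in L^q(U)$ for some $q>1$, and composition with $F$ identifies $H^1(D)$ with $H^1(U)$; see \cite[Sections 2 and 3]{Li}. Put
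\[
v=\psi\circ F,\qquad v^*=\psi^*\circ F,\qquad V=\mu|F'|^2 .
\]

\medskip
\noindent\textit{Step 1. Boundary values.}
The functions $v,v^*$ are continuous on $\overline U$. By elliptic regularity they are in $W^{2,q}$ up to $\TT$, away from the two endpoints of $\Gamma_1$. So $\nabla v$ and $\nabla^\perp v^*$ have traces $g$ and $g^*$ which are locally integrable away from these points. Being positive and superharmonic, $v$ and $v^*$ are at least $c\log(1/|\zeta|)$ for $|\zeta|\ge1/2$. Hence
\begin{equation}\label{hopf}
\partial_rv<0\ \text{ a.e.\ on }\Gamma_2,\qquad \partial_rv^*<0\ \text{ a.e.\ on }\Gamma_1 .
\end{equation}

By \eqref{hopf}, $v$ satisfies the Neumann condition on no subarc of $\Gamma_2$. So $\mu$ decreases strictly when $\gamma_2$ is replaced by a proper subarc. For the same reason $\mu$ is strictly less than the first Dirichlet eigenvalue of $D$, that is, $V$ is subcritical.

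The traces $g$ and $g^*$ are linearly independent. Indeed, suppose $ag+a^*g^*=0$. On $\Gamma_1$ this says $a\,\partial_\theta v=-a^*\partial_rv^*$. If $a^*\ne0$, then $v$ is strictly monotone along $\Gamma_1$ by \eqref{hopf}, although it vanishes at both ends. So $a^*=0$, and then $a=0$ by \eqref{hopf} on $\Gamma_2$.

\medskip
\noindent\textit{Step 2. Smooth approximation.}
To a positive weight $\rho\in L^q(U)$ associate the two mixed problems for $-\Delta w=\lambda\rho w$, with the fixed arcs $\Gamma_1,\Gamma_2$. The form $\int\rho ww'$ is compact on $H^1(U)$ and depends continuously, in norm, on $\rho\in L^q$. So the eigenvalues, and the normalized positive ground states in $H^1(U)$, are continuous in $\rho$.

Let $m_n$ be automorphisms of $U$ which tend to the identity and map $\Gamma_2$ onto proper subarcs of itself. For the weight $|(F\circ m_n)'|^2$, the first of the two lowest eigenvalues is less than $\mu$ by Step 1, and the second is at least $\mu^*$. Choose $\varrho_n\to1$, $\varrho_n<1$, so that the strict inequality between them persists for $F_n=F(\varrho_nm_n)$. The map $F_n$ is conformal near $\overline U$. Also $F_n\to F$ locally uniformly, and $|F_n'|^2\to|F'|^2$ in $L^q$.

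We mark with a subscript $n$ the fields and pulled-back ground states of the domain $D_n=F_n(U)$ with arcs $F_n(\Gamma_j)$. Then $v_n\to v$ and $v_n^*\to v^*$ in $H^1(U)$. The constants in \eqref{gap} for $D_n$ stay bounded away from zero. By interior estimates $v_n\to v$ in $C^1$ near $0$, so
\[
Y_n(F_n(0))\to\nabla\psi(p)=0 .
\]

Apply Proposition \ref{mult} to $D_n$ with a radius $r=r_n$. If $r_n\to1$ fast enough, the potentials $W_n$ converge to $V$ in $L^q$, so Lemma \ref{bounds} holds for them with one constant $L$. We may also arrange that the second term in \eqref{small} tends to $0$. The kernels $d_{W_n}$ are uniformly Lipschitz, since their square roots are metrics bounded by $L|s-t|$. Along a subsequence they converge uniformly to a kernel $d$ which vanishes on the diagonal and satisfies $d(s,t)\ge L^{-2}|s-t|^2$.

\medskip
\noindent\textit{Step 3. Passage to the limit.}
Fix distinct $s_0,s_1\in\TT$ and put
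\[
\beta_n=d_{W_n}(\cdot,s_1)-d_{W_n}(\cdot,s_0),\qquad \beta=d(\cdot,s_1)-d(\cdot,s_0).
\]
Proposition \ref{mult} gives fields $Z_n$, equal to $\beta_nY_n$ near $\partial D_n$, whose energies tend to $0$. By \eqref{gap},
\[
Z_n=c_nY_n+c_n^*Y_n^*+R_n,\qquad\|R_n\|_\cV\to0 .
\]
Let $\chi\in C^\infty(\overline U)$ vanish near the endpoints of $\Gamma_1$, and transfer it to $D_n$ by $F_n$. Its $H^1(D_n)$ norms are bounded, so $\mathbf n(R_n,\chi)\to0$. Thus
\begin{equation}\label{trace}
\mathbf n(Y_n,\beta_n\chi)-c_n\,\mathbf n(Y_n,\chi)-c_n^*\,\mathbf n(Y_n^*,\chi)\to0,
\end{equation}
and the same holds with $\mathbf t$ in place of $\mathbf n$.

Pulled back to $U$, each of these traces is a continuous pairing of $v_n$ or $v_n^*$ with the test function in $H^1(U)$. For example,
\[
\mathbf n(Y_n,\chi)=\int_U(\nabla v_n\cdot\nabla\chi+\chi\Delta v_n),
\]
where $-\Delta v_n$ is the product of $v_n$ with a potential converging in $L^q$. Moreover $\beta_n\chi\to\beta\chi$ uniformly, with bounded gradients. So the three traces in \eqref{trace} converge to the integrals over $\TT$ of the normal components of $\chi\beta g$, $\chi g$ and $\chi g^*$. For $\mathbf t$ we obtain the tangential components.

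The sequence $(c_n,c_n^*)$ is bounded. Otherwise, dividing \eqref{trace} and its tangential analogue by $|c_n|+|c_n^*|$ would give a linear relation between $g$ and $g^*$, contrary to Step 1. Passing to a subsequence, we find constants $c,c^*$ with
\begin{equation}\label{rel}
\beta g=cg+c^*g^*\qquad\text{a.e.\ on }\TT .
\end{equation}

\medskip
\noindent\textit{Step 4. The contradiction.}
Let $\mathcal B$ be the vector space of continuous real functions $\beta$ on $\TT$ which satisfy \eqref{rel} for some $c,c^*$. It contains the constants. It separates points, because the function of Step 3 has $\beta(s_0)-\beta(s_1)=2d(s_0,s_1)>0$.

If $c^*=0$ for every $\beta\in\mathcal B$, then by \eqref{hopf} every $\beta\in\mathcal B$ is constant on $\Gamma_2$, which is impossible. So $c^*\neq0$ for some $\beta$. Then \eqref{rel} and \eqref{hopf} show that $g\ne0$ almost everywhere on $\Gamma_1$, as well as on $\Gamma_2$. The map $\beta\mapsto\beta g$ is therefore injective, and $\dim\mathcal B\le2$.

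So $\mathcal B$ is spanned by $1$ and one other function, which must by itself separate the points of $\TT$. No continuous real function on the circle is injective. This contradiction proves the first assertion of Theorem \ref{ground}. The second follows by interchanging the arcs if necessary.\qed

\begin{proof}[Proof of Corollary \ref{examples}]
We check that $\mu\le\mu^*$ in each case.

(i) We use a test field of the kind introduced in \cite{Ro}. Let $e$ be a unit normal to $\gamma_2$ and put $Z=\psi^*e$. This $H^1$ field vanishes on $\gamma_1$ and is normal to $\gamma_2$, so $Z\in\cV$. Moreover
\[
\int_D\big((\dv Z)^2+(\curl Z)^2\big)=\int_D|\nabla\psi^*|^2=\mu^*\int_D|Z|^2 .
\]
If $\mu^*<\mu$, then \eqref{expand} forces $\psi^*e=c\nabla^\perp\psi^*$. So $\nabla\log\psi^*$ is constant, and $\psi^*$ cannot vanish on $\gamma_1$, a contradiction.

(ii) The eigenvalue $\mu$ is unchanged when $\gamma_2$ is replaced by its image under the isometry. It does not decrease when that image is enlarged to $\gamma_1$.

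(iii) Points have zero capacity, so $\mu\to0$ uniformly as the diameter of $\gamma_2$ tends to $0$. Meanwhile $\gamma_1$ contains one of two fixed disjoint closed arcs, so $\mu^*$ stays bounded away from $0$.
\end{proof}

We close with what is left open. The condition $\mu\le\mu^*$ is not necessary. A half-disk with Neumann conditions on its diameter has $\mu>\mu^*$, yet it is covered by Corollary \ref{cor}.

For convex domains with angles $\alpha_1,\alpha_2<\pi$ between the arcs, the hot spots property always holds if $\max(\alpha_1,\alpha_2)\le\pi/2$, and it can fail for every pair with $\alpha_1+\alpha_2>\pi$. In the remaining range one angle is obtuse and $\alpha_1+\alpha_2\le\pi$. We expect the property to hold there too. We have proved this only when $\gamma_2$ is a segment or, for the ground state, when $\mu\le\mu^*$.

\begin{thebibliography}{99}\small
\bibitem{AR} N. Aldeghi and J. Rohleder, \emph{On the first eigenvalue and eigenfunction of the Laplacian with mixed boundary conditions}, arXiv:2403.17717.
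\bibitem{AB} R. Atar and K. Burdzy, \emph{On Neumann eigenfunctions in lip domains}, J. Amer. Math. Soc. 17 (2004), 243--265.
\bibitem{Ban} R. Ba\~nuelos, \emph{Hot spots on simply connected Lipschitz domains}, arXiv:2611.41035.
\bibitem{BB} R. Ba\~nuelos and K. Burdzy, \emph{On the ``hot spots'' conjecture of J. Rauch}, J. Funct. Anal. 164 (1999), 1--33.
\bibitem{BP} R. Ba\~nuelos and M. Pang, \emph{An inequality for potentials and the ``hot-spots'' conjecture}, Indiana Univ. Math. J. 53 (2004), 35--47.
\bibitem{BPP} R. Ba\~nuelos, M. Pang and M. Pascu, \emph{Brownian motion with killing and reflection and the ``hot-spots'' problem}, Probab. Theory Related Fields 130 (2004), 56--68.
\bibitem{BF} D. Bucur and I. Fragal\`a, \emph{Concavity and hot spots in elliptic problems under mixed boundary conditions}, arXiv:2606.13029.
\bibitem{BW} K. Burdzy and W. Werner, \emph{A counterexample to the ``hot spots'' conjecture}, Ann. of Math. 149 (1999), 309--317.
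\bibitem{CZ} K. L. Chung and Z. Zhao, \emph{From Brownian Motion to Schr\"odinger's Equation}, Springer, 1995.
\bibitem{dDP} J. de Dios Pont, \emph{Convex sets can have interior hot spots}, arXiv:2412.06344.
\bibitem{Du} P. Duren, \emph{Univalent Functions}, Springer, 1983.
\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed., de Gruyter, 2011.
\bibitem{H1} L. Hatcher, \emph{First mixed Laplace eigenfunctions with no hot spots}, arXiv:2401.01514.
\bibitem{H2} L. Hatcher, \emph{A hot spots theorem for the mixed eigenvalue problem with small Dirichlet region}, arXiv:2409.03908.
\bibitem{JN} D. Jerison and N. Nadirashvili, \emph{The ``hot spots'' conjecture for domains with two axes of symmetry}, J. Amer. Math. Soc. 13 (2000), 741--772.
\bibitem{JM} C. Judge and S. Mondal, \emph{Euclidean triangles have no hot spots}, Ann. of Math. 191 (2020), 167--211; erratum, 195 (2022).
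\bibitem{Ka} T. Kaluza, \emph{\"Uber die Koeffizienten reziproker Potenzreihen}, Math. Z. 28 (1928), 161--170.
\bibitem{LY} R. Li and R. Yao, \emph{Monotonicity of positive solutions to semilinear elliptic equations with mixed boundary conditions in triangles}, arXiv:2401.17912.
\bibitem{Li} Y. Li, \emph{Strict hot spots and absence of interior critical points on simply connected planar H\"older domains}, arXiv:2611.29324.
\bibitem{OAI} OpenAI, \emph{Strict hot spots and absence of interior critical points on smooth simply connected planar domains}, preprint, 24 September 2026, github.com/openai/math.
\bibitem{Pa} M. Pascu, \emph{Scaling coupling of reflecting Brownian motions and the hot spots problem}, Trans. Amer. Math. Soc. 354 (2002), 4681--4702.
\bibitem{Po} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.
\bibitem{Ro} J. Rohleder, \emph{Inequalities between Neumann and Dirichlet Laplacian eigenvalues on planar domains}, arXiv:2306.12922.
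\bibitem{Sch} I. J. Schoenberg, \emph{Metric spaces and positive definite functions}, Trans. Amer. Math. Soc. 44 (1938), 522--536.
\bibitem{Sh} J. H. Shapiro, \emph{Composition Operators and Classical Function Theory}, Springer, 1993.
\end{thebibliography}
\end{document}
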